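\documentclass[12pt]{article}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{coroll}{Corollary}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\PP}{\mathbb{P}}

\title{Topology of singularities and fields of definition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A.\,Parusi\'nski \cite{Par} asked whether every complex analytic set germ is
homeomorphic to one defined over $\Q[i]$. We show that an Alexander ideal
forbids this for a quotient of $\C^3$ by a group of order $63$, and that
$\Q[i]$ can be replaced by a field $k$ with a positive answer only if $k$
contains all algebraic numbers.
\end{abstract}

\section{Problem}

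Let $k$ be a subfield of $\C$. A germ of a complex analytic set is
\textit{defined over $k$} if it is the zero set of convergent power series
with coefficients in $k$. We call a germ \textit{$k$-realizable} if it is
homeomorphic to a germ defined over $k$. The homeomorphism need not extend to
the ambient spaces, and the second germ may have any embedding dimension and
any singular locus.

\medskip
\textbf{Examples.}

1. A curve germ is $\Q$-realizable, being homeomorphic to a union of
coordinate axes.

2. Every germ is $\Qb$-realizable. This is a theorem of Rond \cite{Ro}, which
refines one of Mostowski \cite{Mo}. The analogue for algebraic varieties is
due to Parusi\'nski and Rond \cite{PR}.

3. Teissier \cite{Te} found a surface germ defined over $\Q(\sqrt5)$ that is
not Whitney equisingular to any germ defined over $\Q$ (see \cite{PP} for a
corrected account). This does not decide whether it is $\Q$-realizable,
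because Whitney equisingularity is finer than homeomorphism.

\medskip
The gap between the last two examples is the subject of an open problem in
Parusi\'nski's survey \cite{Par}: ``Is every complex analytic set germ
homeomorphic to a set germ defined over $\Q[i]$?'' The same question is asked
there for complex algebraic varieties. The related question, whether every
singularity has a topologically equisingular deformation to one defined over
$\Q$, is recorded as open in \cite{PP}. We answer all three in the negative.
No number field will do, even for isolated singularities, and for general
germs the field $\Qb$ in Rond's theorem cannot be made smaller.

The method comes from knot theory. Duzhin and Shkolnikov \cite{DS} proved that
the Alexander ideals of a knot with a matched diagram are generated by
polynomials in $z^2=t+t^{-1}-2$, that is, they come from the subring fixed by
$t\mapsto t^{-1}$. They then exhibited ideals that do not. We show that a field
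of definition imposes a similar symmetry on the Alexander ideal of a
singularity, with substitutions $t\mapsto t^a$ in place of $t\mapsto t^{-1}$,
and we construct singularities whose ideals lack it.

The interplay of topology and Galois conjugation goes back to Serre \cite{Se}.
Our use of the cohomology of a finite fundamental group is close in spirit to
Abelson's \cite{Ab}. For varieties, a negative answer can also be extracted
from known results on rigid projective surfaces \cite{KK,GJ}. Those arguments
are global, and our contribution is the case of germs.

\section{Conjugation of germs}

Let $\sigma$ be a field automorphism of $\C$. We call a germ
\textit{$\sigma$-stable} if the completion of its reduced local ring has a
ring automorphism that acts on the constants as $\sigma$. We will use three
standard facts.

\medskip
(A) The homotopy type of the link of a germ is invariant under homeomorphisms,
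and so is the property of having pure dimension $n$. A homeomorphism of
analytic spaces of pure dimension lifts to their normalizations (compare
\cite[\S4]{GM}). Indeed, the points of the normalization over $y$ are the local
connected components at $y$ of the set of points with a Euclidean
neighborhood.

(B) Analytic local rings are excellent and henselian. Passing to the reduced
ring, to irreducible components or to the normalization commutes with
completion.

(C) Let $R$ be the local ring of a normal germ of dimension at least $2$.
Finite coverings of the link correspond to finite \'etale coverings of the
punctured spectrum of the completion $\widehat R$. Indeed, a finite covering of
a punctured neighborhood extends to a normal germ finite over the given one
\cite{GR}, and the punctured spectra of a henselian noetherian local ring and
of its completion have the same finite \'etale coverings \cite{El}.

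\begin{lemma}\label{stable}
A germ defined over $k$ is $\sigma$-stable for every $\sigma$ that fixes $k$
pointwise. The normalization of an irreducible $\sigma$-stable germ is
$\sigma$-stable.
\end{lemma}
\begin{proof}
Let $\sigma$ act on the coefficients of formal power series. This action
preserves the ideal generated by the equations, hence also its radical. By (B),
the quotient by the radical is the completed reduced local ring. An
automorphism of a domain extends to its normalization, so (B) gives the second
claim as well.
\end{proof}

Recall also that a complex number fixed by all such $\sigma$ belongs to $k$.

\section{Maps to lens spaces}

Let $Y$ be a normal germ of dimension $n\ge2$. Its link $L$ has a fundamental
class $[L]$, which generates $H_{2n-1}(L)$. Let $\mu_m$ be the group of $m$-th
roots of unity, identified with $\Z/m$ by means of $e^{2\pi i/m}$. A
homomorphism $\psi\colon\pi_1(L)\to\mu_m$ is then a class $x\in H^1(L;\Z/m)$.
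Put
$$
 c(\psi)=\langle x\cup(\beta x)^{n-1},[L]\rangle\in\Z/m,
$$
where $\beta$ is the Bockstein homomorphism. Clearly $c(\psi^j)=j^nc(\psi)$,
and pulling $\psi$ back along a map of links multiplies $c(\psi)$ by the
degree. If $L$ is a lens space and $\psi$ is an isomorphism, then $c(\psi)$ is
a unit.

We call $Y$ \textit{lens-like of order $m>1$} if $G=\pi_1(L)$ is finite,
$H_1(L)$ is cyclic of order $m$, and $c(\psi)$ is a unit for surjective
$\psi\colon G\to\mu_m$. This depends only on the homotopy type of $L$.

\begin{lemma}\label{auto}
Let $Y$ be normal of dimension $n$, lens-like of order $m$, and
$\sigma$-stable. Suppose that $\sigma$ raises the $m$-th roots of unity to the
power $\chi$. Then $G$ has an automorphism that acts on $H_1(L)$ as
multiplication by an integer $a$ with
$$
 (a\chi)^n\equiv1\pmod m .
$$
\end{lemma}
\begin{proof}
Let $W\to Y$ be the normal germ that extends the universal covering of a
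punctured neighborhood. Let $S$ and $R$ be the local rings of $W$ and $Y$. The
group $G$ acts on $W$, freely outside the origin. By (C), the punctured
spectrum of $\widehat S$ is the universal \'etale covering of that of
$\widehat R$, so the given automorphism of $\widehat R$ lifts to it. Since
$\widehat S$ is normal, it is the ring of functions on its punctured spectrum,
and we get an automorphism $s$ of $\widehat S$. The lift normalizes the deck
group: there is an automorphism $\varphi$ of $G$ such that
$$
 g^*\circ s=s\circ\varphi(g)^*\qquad(g\in G).
$$
Let $\varphi$ act on $H_1(L)$ as multiplication by $a$.

Fix a surjection $\psi\colon G\to\mu_m$, and call a function $h$
\textit{$\psi$-covariant} if $g^*h=\psi(g)h$ for all $g$. The $\psi$-covariant
elements of $S$ form a finitely generated $R$-module. They vanish at the
origin, and have no other common zero because the action is free elsewhere.
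Hence $n$ general linear combinations $h_1,\dots,h_n$ of the generators define
a finite map $h\colon W\to\C^n$. Its degree $e$ is the Hilbert--Samuel
multiplicity of the ideal $(h_1,\dots,h_n)$. The map $h/|h|$ descends to a map
$$
 F\colon L\to S^{2n-1}/\mu_m
$$
of degree $em/|G|$, which induces $\psi$ on fundamental groups.

Now apply $s$. We have
$$
 g^*s(h_i)=s\bigl(\psi(\varphi(g))\,h_i\bigr)=\psi(g)^{a\chi}s(h_i),
$$
so the formal functions $s(h_i)$ are $\psi^{a\chi}$-covariant. The ideal they
generate has multiplicity $e$, since multiplicity is preserved by completion
and by ring automorphisms. Approximate $s(h_i)$ to a high order by elements of
$S$, and average over $G$ to make the approximations $h_i'$ again
$\psi^{a\chi}$-covariant. By Nakayama's lemma the $h_i'$ generate the same
ideal of $\widehat S$ as the $s(h_i)$. They therefore give a second map
$F'\colon L\to S^{2n-1}/\mu_m$ of degree $em/|G|$, which induces
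$\psi^{a\chi}$.

Since $F$ and $F'$ have equal degrees,
$c(\psi)=c(\psi^{a\chi})=(a\chi)^nc(\psi)$. It remains to cancel the unit
$c(\psi)$.
\end{proof}

\section{Alexander ideals}

Let $Y$ be lens-like and let $t$ generate $H_1(L)=G/G'$. As for a knot group,
conjugation makes $G'/G''$ a module over $\Z[t,t^{-1}]$. We call its
annihilator $I$ the \textit{Alexander ideal} of $Y$. In our examples the module
is cyclic, so $I$ is its first elementary ideal in the usual sense.

\begin{lemma}\label{ideal}
Under the assumptions of Lemma~\ref{auto}, there is an integer $a$ with
$(a\chi)^n\equiv1\pmod m$ such that the substitution $t\mapsto t^a$ maps $I$
into itself.
\end{lemma}
\begin{proof}
The automorphism from Lemma~\ref{auto} induces an additive bijection $\varphi$
of $G'/G''$ with $\varphi(tv)=t^a\varphi(v)$. So if $f(t)$ annihilates the
module, then $f(t^a)$ does too.
\end{proof}

We now need singularities whose ideals have little symmetry.

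\begin{lemma}\label{examples}
There are lens-like normal isolated singularities with the following data.

{\rm(i)} Dimension $3$, order $9$, and $I=\langle 7,t-2\rangle$.

{\rm(ii)} Any dimension $n\ge3$, any prime order $p>n$, and
$I=\langle\ell,t-r\rangle$, where $\ell\equiv1\pmod p$ is a prime and $r$ has
multiplicative order $p$ modulo $\ell$.
\end{lemma}
\begin{proof}
In case (i) put $m=9$, $\ell=7$, $r=2$, and in case (ii) put $m=p$. Let
$$
 G=\langle A,B\mid A^\ell=B^m=1,\ BAB^{-1}=A^r\rangle .
$$
Then $G'=\langle A\rangle$, the class $t$ of $B$ generates $G/G'=\Z/m$, and the
annihilator of $G'$ is $\langle\ell,t-r\rangle$. We will construct:
\begin{itemize}
\item a normal affine cone $W$ of dimension $n$, smooth outside the origin and
with simply connected link, on which $G$ acts freely outside the origin;
\item a finite $A$-invariant map $W\to\C^n$, of degree a power of $\ell$, which
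carries $B$ to a linear map of order $m$ acting freely on $\C^n\setminus0$.
\end{itemize}
The link of $X=W/G$ then has fundamental group $G$. It maps to a lens space by
a map that is an isomorphism on $H_1$ and whose degree is a power of $\ell$.
As $\ell$ is prime to $m$, the germ $X$ is lens-like. Below,
$\varepsilon=e^{2\pi i/\ell}$.

(i) Take $W=\C^3$, $\omega=e^{2\pi i/3}$, and
\begin{equation}\label{group}
 A(x,y,z)=(\varepsilon x,\varepsilon^2y,\varepsilon^4z),\qquad
 B(x,y,z)=(y,z,\omega x).
\end{equation}
Here $BAB^{-1}=A^2$, and $B^3$ is multiplication by $\omega$. The only
subgroups of prime order are $\langle A\rangle$ and $\langle B^3\rangle$. Both
act freely outside the origin, so $G$ does too. The required map is
$(x,y,z)\mapsto(x^7,y^7,z^7)$, which commutes with $B$ because
$\omega^7=\omega$.

(ii) Let $\zeta=e^{2\pi i/p}$. In $\C^p$, with coordinates $y_j$ indexed by
$j\in\Z/p$, define $W$ by the $p-n$ equations
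$$
 \sum_j\zeta^{\nu j}y_j^\ell=0,\qquad \nu=0,\dots,p-n-1 .
$$
They say that there is a unique $x\in\C^n$ with
$$
 y_j^\ell=\zeta^jx_1+\zeta^{2j}x_2+\dots+\zeta^{nj}x_n\qquad\text{for all }j .
$$
The map $y\mapsto x$ is finite of degree $\ell^p$. Any $n$ of the linear forms
on the right are independent, by the Vandermonde determinant. So a nonzero
point of $W$ has at least $p-n+1$ nonzero coordinates. By the Vandermonde
determinant again, the Jacobian matrix $(\ell\zeta^{\nu j}y_j^{\ell-1})$ has
rank $p-n$ at such a point. Thus $W$ is a complete intersection with an
isolated singularity. It is therefore normal, and its link is
$(n-2)$-connected \cite{Ha}.

Put $(Ay)_j=\varepsilon^{r^j}y_j$ and $(By)_j=y_{j+1}$. These maps preserve $W$
and satisfy the relations of $G$. The map $A$ acts freely on $\C^p\setminus0$
and does not change $x$. The map $B$ multiplies $x_\nu$ by $\zeta^\nu$, so it
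acts freely on $\C^n\setminus0$ and hence on $W\setminus0$. Every element of
$G$ is a power of $A$ or is conjugate to a power of $B$, so $G$ acts freely on
$W\setminus0$.
\end{proof}

\section{Pinched hypersurfaces}

The Alexander ideal detects roots of unity. To detect the remaining algebraic
numbers, we build a branched covering into the singular locus. Call two
rational functions \textit{equivalent} if they differ by M\"obius
transformations of the source and the target. Write $b^\sigma$ for the result
of applying $\sigma$ to the coefficients of $b$. The next lemma is an argument
of Lenstra (see \cite{Sch}), which we recall.

\begin{lemma}\label{belyi}
For every real algebraic number $\alpha\ne0,1$ there is a real polynomial $b$,
whose finite critical values are exactly $0$ and $1$, such that $b^\sigma$ is
equivalent to $b$ only if $\sigma(\alpha)=\alpha$.
\end{lemma}
\begin{proof}
Define $h$ by $h'(u)=u^3(u-1)^2(u-\alpha)$ and $h(0)=0$. Belyi's algorithm
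\cite{Be} gives a nonconstant $g\in\Q[u]$ such that the finite critical values
of $b=g\circ h$ lie in $\{0,1\}$. Since $b$ has at least three finite critical
points, both values occur, and $\infty$ is the only point of total
ramification.

An equivalence between $b^\sigma$ and $b$ therefore has the form
$g\circ h^\sigma=(M_1\circ g)\circ(h\circ M_2)$ with $M_1,M_2$ affine. In a
composition of polynomials, the inner one is determined by its degree up to an
affine change of its values, as one sees by comparing the highest
coefficients. So $h^\sigma$ and $h\circ M_2$ have the same critical points with
the same multiplicities. Hence $M_2$ fixes $0$ and $1$ and sends
$\sigma(\alpha)$ to $\alpha$, which gives $\sigma(\alpha)=\alpha$.
\end{proof}

Let $d$ be the degree of $b$, and put
$$
 \Phi(u,v)=\bigl(v^db(u/v),\,v^d\bigr).
$$
This is a finite map $\C^2\to\C^2$ of degree $d^2$. It is branched over three
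lines through the origin, and their preimage is again a union of lines. Choose
$\kappa$ so that $u+\kappa v$ separates the points of a general fiber of
$\Phi$. Let $X_b\subset\C^4$ be the germ at the origin of the image of
$$
 (u,v,w)\mapsto\bigl(\Phi(u,v),\,w,\,w(u+\kappa v)\bigr).
$$
This map is finite and generically injective, so it is the normalization of
the hypersurface $X_b$. A point with $w\ne0$ has at most $d$ preimages, since
it determines $v^d$ and $u+\kappa v$. Hence the closure of the set of points
with more than $d$ preimages is the plane $\C^2\times0$. Over this plane the
normalization is the map $\Phi$.

\begin{lemma}\label{pinch}
If a $\sigma$-stable germ $Y$ is homeomorphic to $X_b$, then $b^\sigma$ is
equivalent to $b$.
\end{lemma}
\begin{proof}
By (A), the homeomorphism lifts to the normalization $Y^\nu$. Let $Z\subset Y$
be the closure of the set of points with more than $d$ preimages in $Y^\nu$,
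and let $Z'\subset Y^\nu$ be its preimage. The set $Z$ is the image of those
irreducible components of the $(d+1)$-fold fiber product of $Y^\nu$ over $Y$
that lie in none of the diagonals. So $Z$ and $Z'$ are analytic, and by (B)
their completed ideals are preserved by the automorphism that makes $Y$
$\sigma$-stable.

Both germs are homeomorphic to $\C^2$. So are their normalizations, which are
therefore smooth by Mumford's theorem \cite{Mu}. The map $Z'\to Z$ thus gives a
finite holomorphic germ $\Psi\colon(\C^2,0)\to(\C^2,0)$ with two properties:
\begin{enumerate}
\item $\Psi$ becomes $\Phi$ after homeomorphisms of the source and the target;
\item the completion of $\Psi$ intertwines two automorphisms of the power
series rings, both acting on the constants as $\sigma$.
\end{enumerate}

Let $\Gamma$ be the branch curve of $\Psi$. Intersection numbers of plane
branches are linking numbers. So property 1 shows that $\Gamma$ and
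$\Psi^{-1}(\Gamma)$ both consist of smooth, pairwise transversal branches, and
that $\Gamma$ has three of them. Ramification indices are also topological.
Hence an equation of a branch of $\Gamma$ pulls back to a unit times
$\prod\lambda_j^{e_j}$, where the $\lambda_j$ are equations of branches of
$\Psi^{-1}(\Gamma)$ and the $e_j$ are the ramification indices of $b$ over the
corresponding point $0$, $1$ or $\infty$. In particular $\sum e_j=d$.

Take equations of two branches of $\Gamma$ as coordinates in the target. Then
the initial forms of the two components of $\Psi$ are coprime and have degree
$d$. They define a map $f\colon\PP^1\to\PP^1$ between the lines of tangent
directions. Over the three tangents of $\Gamma$ it has the same ramification
as $b$, so by the Riemann--Hurwitz formula it has no other. The map $f$ depends
only on the completion of $\Psi$, and property 2 shows that $f^\sigma$ is
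equivalent to $f$.

It remains to prove that $f$ is equivalent to $b$. The map $\Psi$ lifts to the
blow-ups of the origins and restricts to $f$ on the exceptional lines. The
local complement of $\Gamma$ has fundamental group $F_2\times\Z$, and the
quotient by the center is the group $F_2$ of the exceptional line with three
punctures. Pushing loops off the exceptional lines, we see that the subgroup
of $F_2$ describing the covering $f$ is the image of the subgroup describing
$\Psi$. The same holds for $b$ and $\Phi$.

By property 1, the subgroups describing $f$ and $b$ are therefore related by an
automorphism of $F_2$ that permutes the three peripheral conjugacy classes up
to inversion. By the Dehn--Nielsen--Baer theorem, it is induced by a
homeomorphism of the sphere with three punctures. Such a homeomorphism is
isotopic to a conformal or anticonformal map. So $f$ is equivalent to $b$ or to
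its complex conjugate, and these coincide because $b$ is real.
\end{proof}

\section{Main result}

We can now put the lemmas together.

\begin{theorem}
Let $k$ be a subfield of $\C$.

{\rm(a)} The quotient of $\C^3$ by the group \eqref{group} of order $63$ is
$k$-realizable if and only if $k$ contains $e^{2\pi i/3}$. In particular, it
is not homeomorphic to any germ defined over $\Q[i]$ or over $\R$.

{\rm(b)} If $k$ is a number field, then in every dimension $n\ge3$ there is a
normal isolated singularity that is not $k$-realizable.

{\rm(c)} Every complex analytic set germ is $k$-realizable if and only if $k$
contains $\Qb$.
\end{theorem}
\begin{proof}
Suppose that a germ $X$ from Lemma~\ref{examples} is $k$-realizable. By (A) and
Lemma~\ref{stable}, it is homeomorphic to a normal germ that is $\sigma$-stable
for every $\sigma$ fixing $k$. This germ is lens-like, with the same Alexander
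ideal $\langle\ell,t-r\rangle$. For each such $\sigma$, Lemma~\ref{ideal} gives
an integer $a$ with $t^a-r\in\langle\ell,t-r\rangle$, that is,
$$
 r^a\equiv r\pmod\ell,\qquad\text{and}\qquad (a\chi)^n\equiv1\pmod m .
$$

(a) Here $2^a\equiv2\pmod7$, so $a\equiv1\pmod3$. From
$(a\chi)^3\equiv1\pmod9$ we get $\chi\equiv1\pmod3$. Thus every $\sigma$ fixes
$\omega=e^{2\pi i/3}$, and $\omega\in k$. Conversely, the invariants of $A$ are
spanned by monomials and the entries of $B$ lie in $\Q(\omega)$. So the
quotient itself is defined over $\Q(\omega)$.

(b) Use Lemma~\ref{examples}(ii) with a prime $p>n[k:\Q]+1$. The prime $\ell$
exists by Dirichlet's theorem. Now $a\equiv1\pmod p$, so
$\chi^n\equiv1\pmod p$, and $\chi$ takes at most $n$ values. But its values
form the Galois group of $k(e^{2\pi i/p})$ over $k$, whose order is at least
$(p-1)/[k:\Q]>n$. This is a contradiction.

(c) If $k\supset\Qb$, Rond's theorem \cite{Ro} applies. Conversely, suppose
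that all germs are $k$-realizable. Lemmas \ref{stable}, \ref{belyi} and
\ref{pinch}, applied to the hypersurfaces $X_b$, show that $k$ contains all
real algebraic numbers. By (a) it also contains $\omega$. Together these
generate $\Qb$.
\end{proof}

The question about varieties is answered by the same examples.

\begin{coroll}
For every number field $k$ there are affine and projective threefolds, each
with a single singular point, that are not homeomorphic to any variety defined
over $k$. For $k=\Q[i]$, the quotient in {\rm(a)} is such an affine threefold.
\end{coroll}
\begin{proof}
Take the affine variety $W/G$ used in (a) or (b), or its projective closure
with the singularities at infinity resolved. Suppose that it is homeomorphic to
a variety $V$ defined over $k$. By (A) we may replace $V$ by its normalization.
Then one point of $V$ has a link with fundamental group $G$, and all other
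links are simply connected. An automorphism $\sigma$ fixing $k$ permutes the
complex points of $V$ and identifies their completed local rings. By (C) it
must fix the special point, so the germ of $V$ there is $\sigma$-stable. This
is all that the proofs of (a) and (b) used.
\end{proof}

\section{Behind the scenes}

The number $63$ has a short explanation. By Kapovich and Koll\'ar \cite{KaK},
every finitely presented group is the fundamental group of the link of an
isolated threefold singularity, so one should not expect an obstruction from
the group alone. Something has to tie the variable $t$ to the roots of unity,
and the class $x\cup(\beta x)^{n-1}$ does this. Lens spaces have the class, but
their Alexander ideal is trivial. The ideal $\langle7,t-2\rangle$ is not
generated by polynomials in $z^2$, since it does not contain $t^{-1}-2$, and it
first occurs for the nonabelian group of order $21$. That group has no linear
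action free outside the origin. Replacing its generator of order $3$ by one of
order $9$ removes this defect and keeps the ideal.

Part (c) of the theorem has a different source. It uses the Alexander ideal
only to pass from the real algebraic numbers to $\Qb$, and the rest comes from
Belyi's theorem at the price of non-isolated singularities. We do not know
whether (c) holds for isolated singularities.

All our examples have dimension at least three, and we make no claim about
surface germs. The survey \cite{Par} also asks whether every real algebraic set
or real analytic germ is homeomorphic to one defined over $\Q$. Our argument
depends on the complex orientation and does not address those questions.

\begin{thebibliography}{99}

\bibitem{Ab} H.\,Abelson, Topologically distinct conjugate varieties with
finite fundamental group, \textit{Topology} 13 (1974), 161--176.

\bibitem{Be} G.\,V.\,Belyi, On Galois extensions of a maximal cyclotomic field,
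\textit{Math. USSR Izv.} 14 (1980), 247--256.

\bibitem{DS} S.\,Duzhin, M.\,Shkolnikov, Bipartite knots, arXiv:1105.1264.

\bibitem{El} R.\,Elkik, Solutions d'\'equations \`a coefficients dans un anneau
hens\'elien, \textit{Ann. Sci. \'Ecole Norm. Sup.} 6 (1973), 553--603.

\bibitem{GJ} G.\,Gonz\'alez-Diez, A.\,Jaikin-Zapirain, The absolute Galois
group acts faithfully on regular dessins and on Beauville surfaces,
\textit{Proc. London Math. Soc.} 111 (2015), 775--796.

\bibitem{GM} M.\,Goresky, R.\,MacPherson, Intersection homology theory,
\textit{Topology} 19 (1980), 135--162.

\bibitem{GR} H.\,Grauert, R.\,Remmert, Komplexe R\"aume, \textit{Math. Ann.}
136 (1958), 245--318.

\bibitem{Ha} H.\,Hamm, Lokale topologische Eigenschaften komplexer R\"aume,
\textit{Math. Ann.} 191 (1971), 235--252.

\bibitem{KaK} M.\,Kapovich, J.\,Koll\'ar, Fundamental groups of links of
complex singularities, \textit{J. Amer. Math. Soc.} 27 (2014), 929--952.

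\bibitem{KK} V.\,Kharlamov, Vik.\,Kulikov, On real structures of rigid
surfaces, \textit{Izv. Math.} 66 (2002), 133--150.

\bibitem{Mo} T.\,Mostowski, Topological equivalence between analytic and
algebraic sets, \textit{Bull. Polish Acad. Sci. Math.} 32 (1984), 393--400.

\bibitem{Mu} D.\,Mumford, The topology of normal singularities of an algebraic
surface and a criterion for simplicity, \textit{Publ. Math. IH\'ES} 9 (1961),
5--22.

\bibitem{Par} A.\,Parusi\'nski, Algebro-geometric equisingularity of Zariski,
in \textit{Handbook of Geometry and Topology of Singularities II}, Springer,
2021; arXiv:2010.08927.

\bibitem{PP} A.\,Parusi\'nski, L.\,P\u{a}unescu, On Teissier's example of an
equisingularity class that cannot be defined over the rationals,
arXiv:2501.10863.

\bibitem{PR} A.\,Parusi\'nski, G.\,Rond, Algebraic varieties are homeomorphic
to varieties defined over number fields, arXiv:1810.00808.

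\bibitem{Ro} G.\,Rond, Local topological algebraicity with algebraic
coefficients of analytic sets or functions, arXiv:1706.05938.

\bibitem{Sch} L.\,Schneps, Dessins d'enfants on the Riemann sphere, in
\textit{The Grothendieck Theory of Dessins d'Enfants}, LMS Lecture Note Ser.
200, Cambridge Univ. Press, 1994, 47--77.

\bibit{}em{Se}
\bibitem{Se} J.-P.\,Serre, Exemples de vari\'et\'es projectives conjugu\'ees
non hom\'eomorphes, \textit{C. R. Acad. Sci. Paris} 258 (1964), 4194--4196.

\bibitem{Te} B.\,Teissier, Un exemple de classe d'\'equisingularit\'e
irrationnelle, \textit{C. R. Acad. Sci. Paris S\'er. I} 311 (1990), 111--113.

\end{thebibliography}

\end{document}
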